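\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\f{{\varphi}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\DD{{\mathbb D}}
\def\Si{{\mathbb S_{\infty}}}
\def\Sp{{\mathbb S_{\pi}}}
\def\Hi{{\mathbb H^{\infty}}}
\def\dd{{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Longo--Witten Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longo and Witten showed that the bounded operators which commute with the translations of an irreducible standard pair and preserve its real subspace are the symmetric bounded analytic functions of the generator. We derive this from the spectral theorem and textbook facts on Fourier series, without modular theory and without the Borchers, Stone--von Neumann or Lax--Phillips theorems. Positivity of the energy confines the Cayley transform of the generator to half of the unit circle, and there a measure is determined by the real parts of its moments. One vector then suffices to put the pair in normal form and to test an operator. We also deduce the matrix version for reducible pairs, the abstract Beurling--Lax theorem, and the description of the second quantization unitaries used in Boundary Quantum Field Theory.
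\end{abstract}

\section{Introduction}

In the operator algebraic approach, a Boundary Quantum Field Theory on the Minkowski half-plane can be assembled from chiral data. Longo and Witten \cite{LW} associate such a theory with a local M\"obius covariant net $\A$ on $\RR$ and a unitary that commutes with translations and conjugates $\A(0,\infty)$ into itself. Their models rest on a theorem that classifies these unitaries at the one-particle level. The aim of this paper is to give an elementary proof of that theorem.

The setting is a standard subspace $H$ of a complex Hilbert space, together with a unitary group $T(t)=e^{itP}$ such that $P$ is positive and injective and $T(t)H\subset H$ for $t\geq 0$. Suppose that the pair $(H,T)$ is irreducible. The theorem \cite[Thm.~2.3, Cor.~2.4]{LW} says that a bounded operator $V$ commutes with $T$ and maps $H$ into itself exactly when $V=\f(P)$, where $\f$ is bounded and analytic in the upper half-plane and $\f(-p)=\overline{\f(p)}$ on the real line. Unitaries correspond to inner functions.

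The original proof goes through modular theory. The one-particle Borchers theorem \cite{Borch,LN} provides a representation of the $ax+b$ group, and Stone--von Neumann uniqueness shows that $V$ is a function of $P$. A criterion from \cite{AZ,LN} then continues the modular orbit of $V$ to a strip, and a further lemma passes from operator valued to scalar analytic functions. For the implication from $\f$ to $V$, Longo and Rehren later pointed out a direct approximation argument \cite[Sect.~4.1]{LR}.

The closest work to ours is that of Adamo, Neeb and Schober \cite[Sect.~2]{ANS}, which gives the most direct earlier route we know. One forgets the complex structure and checks that $H$ is outgoing, that is, its translates have zero intersection and dense union. The real Lax--Phillips theorem \cite{LP,S} and the Fourier transform then turn $H$ into a real Hardy space of the half-plane. The complex structure is recovered by polar decomposition of the generator, and the endomorphisms are read off from the description of the commutant of $T$ and of the multipliers of the Hardy space. A concise proof of the real Lax--Phillips theorem was recently given by Longo \cite[App.~A]{L26}, by matching the Wold decompositions of two Cayley transforms.

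We take two ideas from this tradition. One is to replace $T$ by its Cayley transform $C$, as in \cite{LP,L26}. The other is to consider a unit vector $\xi\in H$ orthogonal to $CH$, as in the proof of Beurling's theorem by Helson and Lowdenslager \cite{HL}; see also \cite{Halmos}, and \cite{RS} for real Hardy spaces.

The simplification comes from using positivity of the energy at the very start. Because $C$ lives on a half-circle, the real orthogonality relations of $\xi$ already determine its spectral measure (Lemma \ref{half}). Hence we never leave the given complex Hilbert space, and there is no complex structure to recover. The outgoing conditions are replaced by the single fact that $CH\neq H$, and irreducibility does the work of the Wold decomposition. No translation representation or Paley--Wiener theorem is needed. Finally, $\xi$ becomes the constant function $1$, so the multiplier theorem reduces to the remark that $VH\subset H$ if and only if $V\xi\in H$.

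Section \ref{main} contains the whole proof. In Section \ref{cons} we deduce the reducible case, the Beurling--Lax type statement and the application to the $U(1)$-current; these results too are from \cite{LW}. Appendix \ref{app} fixes terminology and states the classical fact on boundary values that we use.

\section{Endomorphisms of an irreducible standard pair}\label{main}

Let $\H\neq\{0\}$ be a complex Hilbert space, with scalar product linear in the second variable. It is also a real Hilbert space with respect to $\Re(\cdot,\cdot)$, and we write $\perp_\RR$ for orthogonality in this sense. A closed real linear subspace $H$ is \emph{standard} if $H+iH$ is dense and $H\cap iH=\{0\}$. A \emph{standard pair} $(H,T)$ consists of a standard subspace and a strongly continuous unitary group $T(t)=e^{itP}$ with $P\geq 0$ and $T(t)H\subset H$ for $t\geq0$. Our pairs are always \emph{non-degenerate}, namely $\ker P=\{0\}$, so that $Q\equiv\log P$ is defined.

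A complex linear orthogonal projection $E$ \emph{reduces} the pair if it commutes with $T$ and $EH\subset H$. The same then holds for $1-E$, the space $EH=H\cap E\H$ is standard in $E\H$, and the pair is the direct sum of its parts on $E\H$ and $(1-E)\H$. The pair is \emph{irreducible} if only $0$ and $1$ reduce it.\footnote{One may instead require $T$ and the modular group of $H$ to act irreducibly, cf.\ \cite{LW}. That condition implies ours: if $E$ reduces the pair, the unitary $2E-1$ maps $H$ onto itself, so it commutes with $S:h+ik\mapsto h-ik$ ($h,k\in H$) and with $\Delta=S^*S$. Thus Theorem \ref{LWthm} covers both definitions.}

Set $\Theta\equiv 2\arctan P$ and consider the unitary
\begin{equation}\label{cayley}
C\equiv e^{i\Theta}=\frac{1+iP}{1-iP}=2\int_0^\infty e^{-t}\,T(t)\,\dd t-1\ .
\end{equation}
The last expression shows that $CH\subset H$. Since $P$ is positive and injective, the spectral measures $\mu_{\eta,\xi}$ of $\Theta$ are carried by the \emph{open} interval $(0,\pi)$, and
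\[
(\eta,C^n\xi)=\int e^{in\theta}\,\dd\mu_{\eta,\xi}(\theta)\ ,\qquad n\in\ZZ\ ,\quad \eta,\xi\in\H\ .
\]

\begin{lemma}\label{half}
Let $\mu$ be a complex Borel measure on $(0,\pi)$. If $\Re\int e^{in\theta}\dd\mu=0$ for every $n\in\ZZ$, then $\mu=0$.
\end{lemma}
\begin{proof}
Extend $\mu$ to the circle by $\mu(-B)\equiv\overline{\mu(B)}$ for $B\subset(0,\pi)$, with no mass at $0$ and $\pi$. The integral of $e^{in\theta}$ over the circle is $2\Re\int_{(0,\pi)}e^{in\theta}\dd\mu=0$. Trigonometric polynomials are dense in the continuous functions, so the extension vanishes.
\end{proof}

Let $\K\equiv L^2\big((0,\pi),\dd\theta/\pi\big)$ and $e_n(\theta)\equiv e^{in\theta}$. We have $\Re(e_m,e_n)=\delta_{mn}$. By Lemma \ref{half}, applied to $f\,\dd\theta$, no non-zero $f\in\K$ is real orthogonal to every $e_n$. So \emph{$\{e_n\}_{n\in\ZZ}$ is an orthonormal basis of $\K$ as a real Hilbert space}. Denote by $K_+$ the closed real linear span of $\{e_n\}_{n\geq0}$.

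\begin{proposition}\label{model}
Every standard pair $(H,T)$ is reduced by a projection $E$ whose range can be unitarily identified with $\K$ in such a way that $\Theta$ acts as multiplication by $\theta$ and $EH=K_+$.
\end{proposition}
\begin{proof}
Suppose that $CH=H$, and let $\eta\perp_\RR H$. For $h\in H$ we have $\Re(\eta,C^nh)=0$ for all $n\in\ZZ$. Hence $\mu_{\eta,h}=0$ by Lemma \ref{half}, and in particular $(\eta,h)=0$. As $H+iH$ is dense, $\eta=0$. This gives $H=\H$, against $H\cap iH=\{0\}$.

Thus $CH$ is a proper closed subspace of $H$, and we can pick a unit vector $\xi\in H$ with $\xi\perp_\RR CH$. Then
\begin{equation}\label{wander}
C^n\xi\in H\quad (n\geq0)\ ,\qquad\qquad C^n\xi\perp_\RR H\quad (n<0)\ ,
\end{equation}
the latter because $C^{-n}H\subset CH$ when $n<0$. It follows that $\Re(\xi,C^n\xi)$, which is even in $n$, equals $\delta_{n0}$. Lemma \ref{half}, applied to $\mu_{\xi,\xi}-\dd\theta/\pi$, now yields
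\[
\mu_{\xi,\xi}=\dd\theta/\pi\ .
\]
By the spectral theorem, $f\mapsto f(\Theta)\xi$ identifies $\K$ with the cyclic subspace generated by $\xi$. There $\Theta$ is multiplication by $\theta$ and $e_n=C^n\xi$. The projection $E$ onto this subspace commutes with $T$. By \eqref{wander} we have $K_+\subset H$ and
\[
Eh=\sum_{n\in\ZZ}\Re(e_n,h)\,e_n=\sum_{n\geq0}\Re(e_n,h)\,e_n\in K_+\ ,\qquad h\in H\ .
\]
Therefore $EH=K_+\subset H$.
\end{proof}

We come to the Longo--Witten theorem. Here $\Sp$ is the strip $0<\Im z<\pi$, $\Si$ is the upper half-plane, $\DD$ is the unit disk, and $\Hi$ stands for bounded analytic functions, identified with their boundary values.

\begin{theorem}\label{LWthm}
For an irreducible standard pair $(H,T)$ and an operator $V\in B(\H)$, these conditions are equivalent:
\begin{itemize}
\item[$(i)$] $VH\subset H$ and $VT(t)=T(t)V$ for all $t\in\RR$;
\item[$(ii)$] $V=\psi(Q)$ for some $\psi\in\Hi(\Sp)$ with $\psi(q+i\pi)=\overline{\psi(q)}$ for almost every $q\in\RR$;
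\item[$(iii)$] $V=\f(P)$ for some $\f\in\Hi(\Si)$ with $\f(-p)=\overline{\f(p)}$ for almost every $p\in\RR$.
\end{itemize}
Such a $V$ is unitary if and only if $\psi$, or equivalently $\f$, is inner.
\end{theorem}
\begin{proof}
By irreducibility $E=1$ in Proposition \ref{model}, so we may take $\H=\K$ and $H=K_+$.

Let $V$ commute with $T$ and put $g\equiv Ve_0$. By \eqref{cayley}, $V$ commutes with $C$, whence
\begin{equation}\label{mult}
Ve_n=C^ng=g\,e_n\ ,\qquad n\in\ZZ\ .
\end{equation}
Then $Vf=gf$ for every $f\in\K$, both sides being continuous from $L^2$ to $L^1$. Testing on characteristic functions gives $|g|\leq\|V\|$ almost everywhere. So the operators commuting with $T$ are exactly the $g(\Theta)$ with $g\in L^\infty(0,\pi)$.

For such an operator, \eqref{mult} and $CH\subset H$ show that $VH\subset H$ if and only if $g\in H$. Extend $g$ to $(-\pi,\pi)$ by $g(-\theta)\equiv\overline{g(\theta)}$. Its Fourier coefficients are
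\[
\hat g(n)=\frac1{2\pi}\int_{-\pi}^{\pi}g(\theta)e^{-in\theta}\,\dd\theta=\Re(e_n,g)\ .
\]
Thus $g\in H$ means that $\hat g(n)=0$ for all $n<0$, namely that $g(\theta)=F(e^{i\theta})$ with $F\in\Hi(\DD)$ (Appendix \ref{app}). We have shown that $(i)$ is equivalent to
\[
V=F(C)\ ,\qquad F\in\Hi(\DD)\ ,\qquad F(e^{-i\theta})=\overline{F(e^{i\theta})}\ \ \text{a.e.}
\]
This is $(iii)$ with $\f(p)=F\big(\frac{1+ip}{1-ip}\big)$, and it is $(ii)$ with $\psi(q)=\f(e^q)$. Lastly, $g(\Theta)$ is unitary exactly when $|g|=1$ almost everywhere.
\end{proof}

Note that only the real linearity of $V$ was used. The proof also gives the analytic function explicitly in terms of the vector $\xi$:
\[
\f(z)=\sum_{n\geq0}\Re(C^n\xi,V\xi)\left(\frac{1+iz}{1-iz}\right)^{n},\qquad z\in\Si\ .
\]

\section{Reducible pairs and Boundary QFT}\label{cons}

In this section Hilbert spaces are separable. As in \cite{LW}, we write $\E(H,T)$ for the semigroup of unitaries that commute with $T$ and map $H$ into itself.

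\subsection{The reducible case}

Let $(K_+,T_0)$ be the pair on $\K$ found in Proposition \ref{model}; its generator $P_0$ is multiplication by $\tan(\theta/2)$. This pair is irreducible. Indeed, by the computation in the last proof, a reducing projection is $g(\Theta)$ with $g$ real valued and $\hat g(n)=0$ for $n<0$, so $g$ is constant.

Every standard pair is a direct sum of copies of $(K_+,T_0)$. To see this, take a maximal orthogonal family $\{E_k\}$ of projections as in Proposition \ref{model}. Then $1-\sum_kE_k$ reduces the pair. If it were non-zero, the proposition applied to the corresponding part would enlarge the family.

Given such a decomposition, we write an operator $V\in B(\H)$ as a finite or infinite matrix $(V_{jk})$ with entries in $B(\K)$. The next statement contains \cite[Thm.~2.6]{LW}.

\begin{theorem}\label{matrix}
An operator $V\in B(\H)$ commutes with $T$ and maps $H$ into itself if and only if $V_{jk}=\f_{jk}(P_0)$ for all $j,k$, with $\f_{jk}\in\Hi(\Si)$ symmetric. It is then unitary if and only if the matrix $\big(\f_{jk}(p)\big)$ is unitary for almost every $p>0$.
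\end{theorem}
\begin{proof}
The $E_k$ commute with $T$, preserve $H$ and sum to $1$. Hence $V$ has the two properties exactly when every $E_jVE_k$ has them, and Theorem \ref{LWthm} applies to each entry.

Let $V_{jk}$ be multiplication by $g_{jk}$. Applying $V$ to the vector $e_0$ of the $k$-th summand gives $\sum_j\|g_{jk}\|_2^2\leq\|V\|^2$. So the series $\sum_j\bar g_{jk}g_{jl}$ converges absolutely, in $L^1$ and almost everywhere, and $(V^*V)_{kl}$ is multiplication by its sum. Thus $V^*V=1$ if and only if the columns of $\big(g_{jk}(\theta)\big)$ are orthonormal for almost every $\theta$. In the same way $VV^*=1$ corresponds to orthonormal rows.
\end{proof}

We obtain the analog of the Beurling--Lax theorem \cite{B,Lax} given in \cite[Prop.~2.7]{LW}.

\begin{corollary}
Let $(H,T)$ be a standard pair. The standard subspaces $K\subset H$ with $T(t)K\subset K$ for $t\geq0$ are exactly the spaces $VH$ with $V\in\E(H,T)$. For an irreducible pair, they are the spaces $\f(P)H$ with $\f$ symmetric and inner on $\Si$.
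\end{corollary}
\begin{proof}
Each $VH$ clearly has the stated properties. Conversely, given $K$, write $(H,T)$ and $(K,T)$ as sums of $n$ and $m$ copies of $(K_+,T_0)$. Both numbers are the spectral multiplicity of $P$, so $n=m$. The unitary $V$ matching the two decompositions commutes with $T$ and maps $H$ onto $K$. The last assertion follows from Theorem \ref{LWthm}.
\end{proof}

\subsection{Second quantization unitaries}

Let $\A^{(k)}$, $k\geq0$, be the net generated by the $k$-th derivative of the $U(1)$-current, see \cite{GLW}. It acts on the Bose Fock space over $L^2(\RR_+,p^{2k+1}\dd p)$. The one-particle translations $T$ are generated by the operator $P$ of multiplication by $p$, and
\[
\A^{(k)}(0,\infty)=\{W(h):h\in H\}''\ ,
\]
where $W$ denotes the Weyl unitaries and $H$ is the standard subspace of the positive half-line. The standard pair $(H,T)$ is a single copy of $(K_+,T_0)$, because $P$ has multiplicity one.

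The semigroup $\E(\A^{(k)})$ consists of the vacuum preserving unitaries $V$ that commute with translations and conjugate $\A^{(k)}(0,\infty)$ into itself. In \cite{LW} each of them defines a Boundary QFT net, by assigning $\A^{(k)}(I_1)\vee V\A^{(k)}(I_2)V^*$ to the double cone $I_1\times I_2$. Writing $\Gamma$ for second quantization, we recover \cite[Thm.~3.6]{LW}.

\begin{corollary}
For a one-particle unitary $V_0$, we have $\Gamma(V_0)\in\E(\A^{(k)})$ if and only if $V_0=\f(P)$ with $\f$ symmetric and inner on $\Si$.
\end{corollary}
\begin{proof}
First, $W(\eta)\in\A^{(k)}(0,\infty)$ only if $\eta\in H$. Indeed, let $\zeta\perp_\RR H$. By the Weyl relations, $W(is\zeta)$ commutes with $\A^{(k)}(0,\infty)$ for every $s\in\RR$. So it commutes with $W(\eta)$, which forces $\Re(\zeta,\eta)=0$.

Now $\Gamma(V_0)W(h)\Gamma(V_0)^*=W(V_0h)$, and $\Gamma(V_0)$ commutes with $\Gamma(T)$ exactly when $V_0$ commutes with $T$. Hence $\Gamma(V_0)\in\E(\A^{(k)})$ is equivalent to $V_0\in\E(H,T)$, and Theorem \ref{LWthm} applies.
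\end{proof}

\bigskip
\appendix
\noindent{\LARGE\bf Appendix}

\section{Bounded analytic functions}\label{app}

The only function theory used above is the following classical fact \cite[Ch.~11 and 17]{Rudin}.

\medskip\noindent
\emph{Every $F\in\Hi(\DD)$ has non-tangential limits $F(e^{i\theta})$ for almost all $\theta$. A function $g\in L^\infty(-\pi,\pi)$ arises in this way if and only if $\hat g(n)=0$ for all $n<0$. In that case $F(w)=\sum_{n\geq0}\hat g(n)w^n$ is the Poisson integral of $g$.}
\medskip

The maps
\[
q\longmapsto p=e^q\ ,\qquad p\longmapsto w=\frac{1+ip}{1-ip}
\]
are conformal bijections $\Sp\to\Si\to\DD$. They extend conformally across the boundary, except at the points corresponding to $w=\pm1$. So they identify the three spaces $\Hi$, and they preserve non-tangential limits and null sets of the boundary. The line $q\in\RR$ corresponds to $p>0$ and to $w=e^{i\theta}$ with $\theta=2\arctan p\in(0,\pi)$. Replacing $q$ by $q+i\pi$ replaces $p$ by $-p$ and $\theta$ by $-\theta$. Hence, for corresponding functions, the almost everywhere conditions
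\[
\psi(q+i\pi)=\overline{\psi(q)}\ ,\qquad \f(-p)=\overline{\f(p)}\ ,\qquad F(e^{-i\theta})=\overline{F(e^{i\theta})}
\]
are equivalent. A bounded analytic function satisfying them is called \emph{symmetric}. One whose boundary values have modulus one almost everywhere is called \emph{inner}.

\end{document}
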